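\documentclass[12pt]{article}

\title{Mean action and symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\calabi}{{\mathcal V}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings proved that if an area-preserving disk map is a rotation near the boundary, and its Calabi invariant is below the boundary rotation number, then the mean actions of its periodic orbits have infimum at most the Calabi invariant. We give a short finite-dimensional proof, with no Floer homology, holomorphic curves or gauge theory. The new ingredient is an explicit approximation of the symmetric product of a Hamiltonian flow on $S^2$ by smooth Hamiltonian flows on $\CP^k$. To these we apply Givental's nonlinear Maslov index, which we construct directly from the cohomology of projective space.
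\end{abstract}

\section{Introduction}

The periodic orbits of a surface map can be studied through its symmetric products: a fixed point of the $k$-fold symmetric product is a union of periodic orbits of total period $k$. Floer theory on symmetric products, developed in \cite{ms,cghms,ps,mss}, yields invariants of Hamiltonian flows which recover the Calabi invariant as $k\to\infty$. Such asymptotic formulas, called Weyl laws, also hold in periodic Floer homology and its variants \cite{cgpz,eh,edtmair}; see \cite{shibata} for an approach to Weyl laws through the abelian Higgs functional.

A Weyl law is also behind the inequality of Hutchings \cite{h} between mean action and the Calabi invariant. The original proof combines the volume asymptotics of embedded contact homology with a knot filtration, whose invariance rests on Seiberg--Witten theory. A later proof \cite{h2}, valid for more general surfaces, dispenses with the filtration and uses spectral invariants defined by holomorphic curves. For generic maps the inequality follows from equidistribution of periodic orbits \cite{pp}. The extensions in \cite{pirnapasov,bp}, which weaken the hypotheses, use Hutchings' theorem as an input. By finite-dimensional methods, Le Calvez \cite{lc} proved its consequence for irrational pseudo-rotations, and Li \cite{li} showed that the closure of the set of mean actions is an interval.

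Here we prove the full inequality by finite-dimensional methods. The argument does not quote any Weyl law or any theory of spectral invariants.

\subsection{Statement of the main result}

Equip the closed unit disk $D^2$ with the form $\omega=\frac1\pi r\,dr\wedge d\theta$, of total area $1$, and with the primitive $\beta=\frac{r^2}{2\pi}d\theta$. Let $\theta_0\in\R$, and let $\phi$ be an area-preserving diffeomorphism of $D^2$ with $\phi(r,\theta)=(r,\theta+2\pi\theta_0)$ for $r$ near $1$. The {\em action function\/} $f$ and the {\em Calabi invariant\/} are given by
\[
df=\phi^*\beta-\beta,\qquad f|_{\partial D^2}=\theta_0,\qquad \calabi(\phi,\theta_0)=\int_{D^2}f\omega .
\]
Write $\mathcal P(\phi)$ for the set of periodic orbits. An orbit $\gamma$ with $d(\gamma)$ points has {\em action\/} $\A(\gamma)=\sum_{x\in\gamma}f(x)$ and {\em mean action\/} $\A(\gamma)/d(\gamma)$. Another primitive $\beta+dg$, with $g$ constant on $\partial D^2$, would add $g\circ\phi-g$ to $f$. This changes neither $\calabi$ nor $\A$.

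\begin{theorem}[Hutchings {\cite[Thm.\ 1.2]{h}}]
\label{thm:main}
For $(\phi,\theta_0)$ as above, if $\calabi(\phi,\theta_0)<\theta_0$, then
\[
\inf_{\gamma\in\mathcal P(\phi)}\frac{\A(\gamma)}{d(\gamma)}\le\calabi(\phi,\theta_0).
\]
\end{theorem}

\begin{remark}
\label{rem:inputs}
Besides basic analysis and the (co)homology of projective space with its products, the proof uses two classical results.
\begin{description}
\item{(i)} On a closed manifold, the endpoints of a smooth path of cohomologous symplectic forms are symplectomorphic \cite{moser}.
\item{(ii)} An area-preserving diffeomorphism of $D^2$ which is the identity near $\partial D^2$ is the time-one map of a smooth Hamiltonian with compact support in the interior. This is the standard consequence of \cite{smale} and \cite{moser}.
\end{description}
\end{remark}

\begin{remark}
Several of the ideas below are borrowed. The passage from $S^2$ to $\operatorname{Sym}^k(S^2)=\CP^k$, with $k\to\infty$, comes from \cite{ms,cghms,ps,mss}. Shelukhin, as reported in a footnote of \cite{h}, suggested approaching Theorem~\ref{thm:main} through a quasimorphism for the sphere. Comparing the variation of an invariant along a family with the variation of its asymptotic value is the method of \cite{irie,h2}. The invariant in \S\ref{sec:index} is a version of Givental's nonlinear Maslov index \cite{givental}, built on the index of Fadell--Rabinowitz \cite{fr}; see \cite{theret,bensimon,allais,gkps}. We claim no novelty for it, and give proofs only to be self-contained. Smoothing the symplectic form of a symmetric product goes back to \cite{varouchas,perutz}. What we believe to be new is the smoothing in \S\ref{sec:smoothing}, which controls the Hamiltonian flow even where points collide, and the resulting proof of the theorem.
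\end{remark}

\paragraph{Outline.} In \S\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from a statement about families of Hamiltonians on $S^2$ (Proposition~\ref{prop:sphere}). In \S\ref{sec:input} we derive that statement from two inputs. One transfers Hamiltonians from $S^2$ to $\CP^k$, and is proved in \S\ref{sec:smoothing}. The other is an invariant of Hamiltonians on projective space, and is constructed in \S\ref{sec:index}. The last two sections are independent of each other.

\section{Reduction to the sphere}
\label{sec:reduction}

\subsection{Preliminary definitions}

Let $(M,\omega)$ be a closed symplectic manifold. Our sign convention is $\imath_{X_F}\omega=dF$. A {\em Hamiltonian\/} of {\em duration\/} $T$, where $T$ is a positive rational number, is a function $H:[0,T]\times M\to\R$ which is smooth except for finitely many jumps in time. That is, $[0,T]$ is divided into finitely many intervals, and over the interior of each, $H$ agrees with a function that is smooth up to the endpoints. The {\em concatenation\/} $H*H'$ runs $H$ and then $H'$; its duration is the sum of the two durations.

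A {\em family\/} $\{H^u\}$, with $u$ in an interval $[u_0,u_1]$ of positive length, consists of Hamiltonians with the same duration $T$ and the same jump times, depending smoothly on $u$. Denote the flow of $H^u$ by $\phi^u_t$, and define the {\em variation\/} $\Delta^u:M\to\R$ by
\[
\Delta^u(x)=\int_0^T(\partial_uH^u_t)(\phi^u_t(x))\,dt.
\]
A {\em periodic mean\/} of the family is the average of $\Delta^u$ over a periodic orbit of $\phi^u_T$, for some $u$.

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We give $\CP^{n-1}$ the Fubini--Study form $\FS=dd^c\log|z|^2$, for which lines have area $1$. On $S^2=\CP^1$ we call this form $\omega$.

\begin{proposition}
\label{prop:sphere}
Let $\{H^u\}$ be a family of smooth Hamiltonians of duration $1$ on $S^2$, and let $a\in\R$. If every periodic mean of the family is at least $a$, then $\int_{S^2}\Delta^u\omega\ge a$ for every $u$.
\end{proposition}

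\subsection{Proof of the main theorem using the sphere}

The point is that the action function is the variation of a family obtained by rescaling the disk.

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Proposition~\ref{prop:sphere}).]
{\em Step 1.\/} The function $\theta_0(1-r^2)$ generates rotation by $2\pi\theta_0t$. So by Remark~\ref{rem:inputs}(ii), $\phi$ is the time-one map of the flow $\phi_t$ of a smooth Hamiltonian $H$ which equals $\theta_0(1-r^2)$ near $[0,1]\times\partial D^2$. We have $\beta(X_{H_t})=-\frac r2\partial_rH_t$, so Cartan's formula gives $\frac{d}{dt}\phi_t^*\beta=\phi_t^*d(H_t-\frac r2\partial_rH_t)$. Therefore
\begin{equation}
\label{eqn:f}
f=\int_0^1\left(H_t-\frac r2\partial_rH_t\right)\circ\phi_t\,dt,
\end{equation}
since the two sides have the same differential and both equal $\theta_0$ on $\partial D^2$.

{\em Step 2.\/} The map $z\mapsto[z:\sqrt{1-|z|^2}]$ identifies the open unit disk symplectically with the complement of a point in $S^2$, and $r^2$ extends smoothly over that point. For $0<u<1$, define a smooth Hamiltonian on $S^2$ by
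\[
H^u_t(z)=\begin{cases} uH_t(z/\sqrt u), & r^2\le u,\\ \theta_0(u-r^2), & r^2\ge u.\end{cases}
\]
On the disk $r^2\le u$, which has area $u$, its flow is $z\mapsto\sqrt u\,\phi_t(z/\sqrt u)$. Differentiating in $u$ and using \eqref{eqn:f}, we find
\[
\Delta^u(z)=\begin{cases} f(z/\sqrt u), & r^2\le u,\\ \theta_0, & r^2\ge u.\end{cases}
\]
Thus each periodic mean is either $\theta_0$ or the mean action of a periodic orbit of $\phi$.

{\em Step 3.\/} Let $a$ be the smaller of $\theta_0$ and the infimum in the theorem. Proposition~\ref{prop:sphere}, applied on compact subintervals of $(0,1)$, gives
\[
u\,\calabi(\phi,\theta_0)+(1-u)\theta_0\ge a .
\]
Letting $u\to1$ yields $\calabi(\phi,\theta_0)\ge a$. The hypothesis now forces $a<\theta_0$, so $a$ is the infimum.
\end{proof}

\section{Input from projective space}
\label{sec:input}

We need the following two propositions. In the first, it is essential that the constants do not depend on $n$.

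\begin{proposition}
\label{prop:index}
For each $n\ge2$, one can assign a real number $\mu(G)$ to each Hamiltonian $G$ on $(\CP^{n-1},\FS)$ so that:
\begin{description}
\item{(a)} If $G$ has duration $T$, then $T\inf G-1\le\mu(G)\le T\sup G+1$.
\item{(b)} $|\mu(G*G')-\mu(G)-\mu(G')|\le2$.
\item{(c)} If $\{G^u\}$ is a family such that, for each $u$, the variation is positive at all fixed points of the time $T$ map, then $\mu(G^{u_0})\le\mu(G^{u_1})$.
\end{description}
\end{proposition}

\begin{proposition}
\label{prop:transfer}
Fix $k\ge1$. For each $\epsilon>0$ there is a linear map $F\mapsto\wt F$ from $C^\infty(S^2)$ to $C^\infty(\CP^k)$, given by integration against a smooth kernel, such that:
\begin{description}
\item{(a)} $k\min F\le\wt F\le k\max F$.
\item{(b)} Let $\{H^u\}$ be a family on $S^2$ whose periodic means are all positive. If $\epsilon$ is sufficiently small, then the family $\{\wt{H^u}\}$ on $(\CP^k,\FS)$ satisfies the hypothesis of Proposition~\ref{prop:index}(c).
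\end{description}
\end{proposition}

Here the map is applied to a Hamiltonian at each time separately, so it commutes with concatenation and with $\partial_u$.

To avoid discussing convergence, we fix a linear functional $\LIM$ on bounded real sequences with $\liminf\le\LIM\le\limsup$. One exists by the Hahn--Banach theorem, and it ignores any finite number of terms.

\begin{proof}[Proof of Proposition~\ref{prop:sphere} (assuming Propositions~\ref{prop:index} and \ref{prop:transfer}).]
There are four steps.

{\em Step 1.\/} For a Hamiltonian $H$ on $S^2$ of duration $T$, let
\[
c(H)=\LIM_{k\to\infty}\;\LIM_{j\to\infty}\;\frac1k\,\mu(\wt H),
\]
where $\wt H$ is formed using $k$ and $\epsilon=1/j$. Parts (a) of the two propositions show that the sequences are bounded. Division by $k$ removes the error terms in Proposition~\ref{prop:index}, so
\begin{equation}
\label{eqn:additive}
T\inf H\le c(H)\le T\sup H,\qquad c(H*H')=c(H)+c(H').
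\end{equation}
Moreover $c(H^{u_0})\le c(H^{u_1})$ for any family whose periodic means are all positive. We claim more generally that
\begin{equation}
\label{eqn:slope}
\text{all periodic means}\ge a\quad\Longrightarrow\quad c(H^{u_1})-c(H^{u_0})\ge a(u_1-u_0).
\end{equation}
Indeed, let $a'<a$, and concatenate $H^u$ with the constant Hamiltonian $-ua'$ of duration $1$. This leaves the final map unchanged, subtracts $a'$ from the variation, and subtracts $ua'$ from $c$. The periodic means become positive, so \eqref{eqn:slope} holds with $a'$ on the right. Now let $a'\to a$.

Applying \eqref{eqn:slope} in both directions of the parameter, we also see that for a family over $[0,1]$,
\begin{equation}
\label{eqn:lip}
\text{all periodic means lie in }[-b,b]\quad\Longrightarrow\quad|c(H^1)-c(H^0)|\le b.
\end{equation}
In particular, linear interpolation gives $|c(H)-c(H')|\le T\sup|H-H'|$ when $H$ and $H'$ both have duration $T$.

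We will show that if $H$ is smooth and has duration $1$, then
\begin{equation}
\label{eqn:weyl}
c(H)=\int_0^1\!\!\int_{S^2}H_t\,\omega\,dt.
\end{equation}
This will finish the proof. For then $\frac{d}{du}c(H^u)=\int_{S^2}\Delta^u\omega$, because the flows preserve area, while \eqref{eqn:slope} on subintervals shows that this derivative is at least $a$.

{\em Step 2.\/} For $F\in C^\infty(S^2)$, let $F_{[T]}$ be $F$ regarded as an autonomous Hamiltonian of duration $T$, and put $\zeta(F)=c(F_{[1]})$. Then $\zeta$ is $1$-Lipschitz in the uniform norm, and it takes each constant function to its value. By additivity, $c(F_{[T]})=T\zeta(F)$ for rational $T$. Approximating a smooth $H$ uniformly by concatenations of autonomous Hamiltonians, we get $c(H)=\int_0^1\zeta(H_t)\,dt$. It remains to show that $\zeta(F)=\int_{S^2}F\omega$.

{\em Step 3.\/} We show that $\zeta$ is linear. Given $F,F'\in C^\infty(S^2)$, consider the family
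\[
H^u=(F+uF')_{[T]}*(F-uF')_{[T]},\qquad 0\le u\le1.
\]
Its variation is
\[
\Delta^u(x)=\int_0^T\left(F'(\phi^u_t(x))-F'(\phi^u_{t+T}(x))\right)dt=O(T^2),
\]
uniformly in $u$ and $x$, because points move a distance $O(T)$ in time $T$. By \eqref{eqn:lip},
\[
T\zeta(F+F')+T\zeta(F-F')-2T\zeta(F)=O(T^2).
\]
Letting $T\to0$ gives $\zeta(F+F')+\zeta(F-F')=2\zeta(F)$. Since $\zeta$ is continuous and $\zeta(0)=0$, it is linear.

{\em Step 4.\/} We show that $\zeta$ is invariant under rotations. Any rotation is $R_1$ for the Hamiltonian flow $R_u$ of some function $L$. The family $H^u=(F\circ R_u)_{[1]}$ satisfies
\[
\partial_uH^u=dH^u(X_L)=-dL(X_{H^u}).
\]
Hence $\Delta^u=L-L\circ\phi^u_1$, and all periodic means vanish. By \eqref{eqn:lip}, $\zeta(F\circ R_1)=\zeta(F)$.

Finally, averaging over $SO(3)$ shows that the constant $\int_{S^2}F\omega$ is a uniform limit of convex combinations of rotated copies of $F$. So $\zeta(F)=\int_{S^2}F\omega$, which proves \eqref{eqn:weyl}.
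\end{proof}

\section{Smoothing the symmetric product}
\label{sec:smoothing}

We now prove Proposition~\ref{prop:transfer}. Throughout this section $k$ is fixed, and $C$ denotes a constant depending only on $k$.

Regard $P=\CP^k$ as the space of nonzero homogeneous polynomials $p$ of degree $k$ in two variables, up to scale, with $|p|$ the Euclidean norm of the coefficients. There is a holomorphic surjection
\[
\sigma:(S^2)^k\longrightarrow P,\qquad \sigma(y_1,\dots,y_k)=\Big[\prod_j\det(\cdot,y_j)\Big],
\]
which sends $k$ points to the polynomial with those zeros. We would like $\wt F(p)$ to be the sum of the values of $F$ at the zeros of $p$, but in general this is not smooth where zeros collide. So we replace the hypersurface $\{p(x)=0\}$ in $P\times S^2$ by a smooth $2$-form concentrated near it. We use this one form to define both $\wt F$ and a symplectic form on $P$.

\subsection{The construction}

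On $P\times S^2$, put
\[
w(p,x)=\frac{|p(x)|^2}{|p|^2|x|^{2k}},\qquad \eta_0=\FS+k\omega,\qquad \eta=\eta_0+dd^c\log(w+\epsilon).
\]
Where $w>0$, the function $\ell=\log w$ satisfies $dd^c\ell=-\eta_0$, and the chain rule gives
\begin{equation}
\label{eqn:eta}
\eta=\frac{\epsilon}{w+\epsilon}\left(\eta_0+\frac{w}{w+\epsilon}\cdot\frac{i}{2\pi}\,\partial\ell\wedge\bar\partial\ell\right).
\end{equation}
Thus $\eta\ge\frac{\epsilon}{w+\epsilon}\eta_0$ on a dense set, hence everywhere, and $\eta$ is a K\"ahler form. Define
\[
\wt F(p)=\int_{\{p\}\times S^2}F\eta,\qquad \Omega=\int_{x\in S^2}\left(\eta|_{P\times\{x\}}\right)\omega(x).
\]
On each sphere $\{p\}\times S^2$ the form $\eta$ is positive with total area $k$, which gives Proposition~\ref{prop:transfer}(a). The form $\Omega$ is an average of K\"ahler forms cohomologous to $\FS$. By Remark~\ref{rem:inputs}(i), applied to the linear path, $(P,\Omega)$ is symplectomorphic to $(\CP^k,\FS)$. We fix such an identification for each $\epsilon$, and from now on take Hamiltonian vector fields on $P$ with respect to $\Omega$.

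Our error terms will be measured by
\[
\kappa=\sup_{p\in P}\int_{S^2}\log\left(1+\frac{\epsilon}{w(p,\cdot)}\right)\omega .
\]

\begin{lemma}
\label{lem:smoothing}
We have $\kappa\to0$ as $\epsilon\to0$. Moreover, for $F,H\in C^\infty(S^2)$ and $y\in(S^2)^k$,
\begin{align}
\label{eqn:values}
\Big|\wt F(\sigma(y))-\sum_jF(y_j)\Big|&\le C\kappa\,\|F\|_{C^2},\\
\label{eqn:bracket}
\Big|d\wt F(X_{\wt H})-\wt{dF(X_H)}\Big|&\le C\sqrt\kappa\,\|F\|_{C^1}\|H\|_{C^2}.
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1.\/} Let $q(x,x')=|\det(x,x')|^2/(|x|^2|x'|^2)$, a function on $S^2\times S^2$. Then
\begin{equation}
\label{eqn:factor}
w(\sigma(y),x)=g(y)\prod_jq(x,y_j),
\end{equation}
where $g$ is smooth and positive on $(S^2)^k$. With $\epsilon'=(\epsilon/\min g)^{1/k}$, it follows that $1+\epsilon/w\le\prod_j(1+\epsilon'/q(x,y_j))$. Each function $q(\cdot,y_j)$ is a rotated copy of $r^2$, so it pushes $\omega$ forward to Lebesgue measure on $[0,1]$. Hence
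\[
\kappa\le k\int_0^1\log(1+\epsilon'/s)\,ds\longrightarrow0 .
\]

In a holomorphic coordinate, $dd^c\log|x|^2$ is the unit mass at $0$. So as a distribution on $\{\sigma(y)\}\times S^2$, the sum $k\omega+dd^c\log w$ consists of unit masses at the points $y_j$. Integrating by parts,
\[
\wt F(\sigma(y))-\sum_jF(y_j)=\int_{S^2}\log(1+\epsilon/w)\,dd^cF,
\]
and this proves \eqref{eqn:values}.

{\em Step 2.\/} We now identify $X_{\wt H}$ as the solution of a least squares problem. Fix $p\in P$. For sections $A,A'$ of $T(P\times S^2)$ along $\{p\}\times S^2$, let
\[
B(A,A')=\int_{S^2}\eta(A,A')\,\omega .
\]
Let $J$ be the complex structure. Since $\eta$ is K\"ahler, $B(\cdot,J\cdot)$ is a $J$-invariant inner product, and its norm satisfies $|B(A,A')|\le\|A\|\|A'\|$. Vectors $V,V'\in T_pP$ and vector fields on $S^2$ can be regarded as such sections, and
\begin{equation}
\label{eqn:B}
B(V,V')=\Omega(V,V'),\quad B(V,X_F)=d\wt F(V),\quad B(X_F,X_H)=\wt{dF(X_H)}(p).
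\end{equation}
The first identity is the definition of $\Omega$. For the second, extend $V$ to a vector field on $P$. Cartan's formula and Stokes' theorem give
\[
d\wt F(V)=\int_{\{p\}\times S^2}F\,d(\imath_V\eta)=-\int_{\{p\}\times S^2}dF\wedge\imath_V\eta=B(V,X_F),
\]
where we used that $dF\wedge\alpha=-\alpha(X_F)\omega$ for any $1$-form $\alpha$ on $S^2$. The third holds because $\eta$ and $\omega$ are proportional on $\{p\}\times S^2$, so that $\eta(X_F,X_H)\omega=\omega(X_F,X_H)\eta$ there. For the same reason, $\|X_F\|^2\le k\max|X_F|^2$.

Put $\xi=X_{\wt H}(p)+X_H$. By \eqref{eqn:B}, $B(\xi,V)=d\wt H(V)-d\wt H(V)=0$ for all $V\in T_pP$. As $T_pP$ is $J$-invariant, $\xi$ is orthogonal to it, and so
\begin{equation}
\label{eqn:min}
\|\xi\|=\min_{V\in T_pP}\|V+X_H\|.
\end{equation}
Also by \eqref{eqn:B}, at the point $p$ we have
\[
d\wt F(X_{\wt H})-\wt{dF(X_H)}=B(X_{\wt H},X_F)+B(X_H,X_F)=B(\xi,X_F).
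\]
To prove \eqref{eqn:bracket}, it therefore suffices to find one $V\in T_pP$ with $\|V+X_H\|^2\le C\kappa\|H\|_{C^2}^2$.

{\em Step 3.\/} We obtain $V$ by moving each zero of $p$ along $X_H$. That is, write $p=\sigma(y)$, and set
\[
Y=(X_H(y_1),\dots,X_H(y_k)),\qquad V=d\sigma_y(Y),\qquad A=V+X_H.
\]
Then $\eta_0(A,JA)\le C\|H\|_{C^1}^2$. Since $\sigma$ is holomorphic, \eqref{eqn:factor} shows that at any $x\notin\{y_1,\dots,y_k\}$,
\[
\partial\ell(A)=(\partial\log g)(Y)+\sum_j(\partial\log q)\big(X_H(x),X_H(y_j)\big).
\]
The form $\partial\log q$ is smooth off the diagonal. Near the diagonal, in a holomorphic coordinate, it is $(dx-dx')/(x-x')$ plus a smooth form. The singular part contributes the difference quotient $(X_H(x)-X_H(y_j))/(x-y_j)$, which is bounded because $X_H$ is Lipschitz. Thus $|\partial\ell(A)|\le C\|H\|_{C^2}$, whether or not the $y_j$ are close to one another. Now \eqref{eqn:eta} gives
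\[
\|A\|^2\le C\|H\|_{C^2}^2\int_{S^2}\frac{\epsilon}{w+\epsilon}\,\omega\le C\kappa\|H\|_{C^2}^2,
\]
where the last step uses $s/(1+s)\le\log(1+s)$ with $s=\epsilon/w$.
\end{proof}

\subsection{From fixed points to periodic orbits}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}(b).]
Suppose the assertion fails. Then there are $\epsilon_\nu\to0$, parameters $u_\nu$, and trajectories $p_\nu:[0,T]\to P$ of $\wt{H^{u_\nu}}$, formed using $\epsilon_\nu$, with $p_\nu(T)=p_\nu(0)$ and
\begin{equation}
\label{eqn:bad}
\int_0^T\wt{\partial_uH^{u_\nu}_t}(p_\nu(t))\,dt\le0.
\end{equation}
Write $p_\nu(0)=\sigma(y^\nu)$. After passing to a subsequence, $u_\nu\to u$ and $y^\nu\to y$.

Given $F\in C^\infty(S^2)$ and $t\in[0,T]$, let $F_s=F\circ\phi^{u_\nu}_t\circ(\phi^{u_\nu}_s)^{-1}$. These functions satisfy $\partial_sF_s=-dF_s(X_{H^{u_\nu}_s})$, and their $C^2$ norms are bounded by a fixed multiple of $\|F\|_{C^2}$. By \eqref{eqn:bracket}, $\frac{d}{ds}\wt{F_s}(p_\nu(s))=O(\sqrt\kappa)$. Integrating from $0$ to $t$ and applying \eqref{eqn:values} to $F_0$, we obtain
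\begin{equation}
\label{eqn:limit}
\wt F(p_\nu(t))\longrightarrow\sum_jF(\phi^u_t(y_j)),
\end{equation}
uniformly for $t\in[0,T]$ and $F$ in a $C^2$-bounded set.

Since $p_\nu(T)=p_\nu(0)$, it follows that $\sum_jF(\phi^u_T(y_j))=\sum_jF(y_j)$ for every $F$. So $\phi^u_T$ permutes $y_1,\dots,y_k$, counted with multiplicity, and these points make up a union of periodic orbits with multiplicities. The hypothesis then gives $\sum_j\Delta^u(y_j)>0$. But \eqref{eqn:limit}, with $F=\partial_uH^{u_\nu}_t$, shows that this sum is the limit of the left side of \eqref{eqn:bad}. This is a contradiction.
\end{proof}

\section{The nonlinear Maslov index}
\label{sec:index}

It remains to prove Proposition~\ref{prop:index}. Roughly speaking, $\mu(G)$ counts the positive directions of a discretized action functional.

\subsection{The index of a homogeneous function}

Let $E$ be a Hermitian vector space of dimension $d$, and let $h\in H^2(\PP(E);\Q)$ be the hyperplane class. For an open set $U\subset\PP(E)$, let $\ind U$ be the least $j\ge0$ with $h^j|_U=0$. This number is monotone under inclusion and invariant under isotopies of $\PP(E)$, and it equals $d$ for $U=\PP(E)$. The relative cup product shows that $\ind(U\cup U')\le\ind U+\ind U'$.

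Call a continuous function $S:E\to\R$ {\em homogeneous\/} if $S(\lambda v)=|\lambda|^2S(v)$ for all $\lambda\in\C$. In this case put $\ind S=\ind\{[v]\mid S(v)>0\}$.

\begin{lemma}
\label{lem:index}
Let $S$ and $S'$ be homogeneous functions on $E$ and $E'$.
\begin{description}
\item{(a)} The function $(S\oplus S')(v,v')=S(v)+S'(v')$ has index $\ind S+\ind S'$.
\item{(b)} If $E_0\subset E$ is a complex subspace, then $0\le\ind S-\ind(S|_{E_0})\le\operatorname{codim}E_0$.
\end{description}
\end{lemma}

\begin{proof}
Write $S^\delta(v)=\delta|v|^2-S(v)$. We claim that for all sufficiently small $\delta>0$,
\begin{equation}
\label{eqn:duality}
\ind S+\ind S^\delta=d.
\end{equation}
The sets $\{S>0\}$ and $\{S^\delta>0\}$ cover $\PP(E)$, so the sum is at least $d$. For the reverse inequality, we may assume that $j=\ind S$ and $j'=\ind S^\delta$ are both positive. As $h^{j-1}$ is nonzero on $\{S>0\}$, this set contains a rational cycle homologous in $\PP(E)$ to $\CP^{j-1}$. The cycle is compact, so it misses $\{S^\delta>0\}$ when $\delta$ is small. The latter set likewise contains a cycle homologous to $\CP^{j'-1}$. The intersection product of these two classes therefore vanishes, which means that $j+j'\le d$.

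(a) The set $\{S\oplus S'>0\}$ is covered by the two open sets $\{S(v)>0\}$ and $\{S'(v')>0\}$ in $\PP(E\oplus E')$. On the first, the map $[v:v']\mapsto[v]$ is defined, takes values in $\{S>0\}$, and pulls back $h$ to $h$. So the first set has index at most $\ind S$, and similarly the second has index at most $\ind S'$. Hence $\ind(S\oplus S')\le\ind S+\ind S'$. The same inequality for $S^\delta$ and $(S')^\delta$, together with \eqref{eqn:duality}, gives equality.

(b) Restricting to $E_0$ cannot increase the index. Apply this to both $S$ and $S^\delta$, and use \eqref{eqn:duality}.
\end{proof}

\subsection{The discrete action}

Let $G$ be a Hamiltonian of duration $T$ on $\CP^{n-1}$. Give $\C^n$ the real inner product $\langle\cdot,\cdot\rangle$ and the symplectic form $\langle i\cdot,\cdot\rangle$, and put
\[
K_t(z)=\pi|z|^2G_t([z]).
\]
This function is homogeneous, and its gradient is Lipschitz. Its Hamiltonian vector field is $-i\nabla K_t$, which is tangent to the spheres about $0$ because $K_t$ is invariant under the circle action. On the unit sphere the symplectic form is the pullback of $\pi\FS$, so this vector field projects to $X_{G_t}$.

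Let $N$ run through the sequence $1!,2!,3!,\dots$, and take it large enough that $m=NT$ is an integer greater than $1$. Put $K_{(j)}=\int_{j/N}^{(j+1)/N}K_t\,dt$ for $0\le j<m$, and extend this $m$-periodically in $j$. Let $E$ be the $mn$-dimensional space of sequences $(v_j)_{j\in\Z}$ in $\C^n$ with $v_{j+m}=iv_j$, with norm $|v|^2=\sum_{j=0}^{m-1}|v_j|^2$. Define a homogeneous function on $E$ by
\[
S_G(v)=\sum_{j=0}^{m-1}\left(K_{(j)}(z_j)+\frac12\langle iv_j,v_{j+1}\rangle\right),\qquad z_j=\frac{v_j+v_{j+1}}2 .
\]
The $j$th component of $\nabla S_G$ is $\frac12(e_{j-1}+e_j)$, where
\[
e_j=\nabla K_{(j)}(z_j)-i(v_{j+1}-v_j).
\]
At a critical point we thus have $e_{j+m}=(-1)^me_j$. But also $e_{j+m}=ie_j$, so all $e_j$ vanish. (This is the reason for the factor $i$ in the definition of $E$.) In other words, critical points solve Hamilton's equation in the discrete form
\begin{equation}
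\label{eqn:midpoint}
v_{j+1}-v_j=-i\nabla K_{(j)}(z_j).
\end{equation}
The right side is orthogonal to $z_j$, so $|v_j|$ is independent of $j$ for such a solution.

We now define
\[
\mu_N(G)=\frac1n\ind S_G-\frac m2,\qquad \mu(G)=\LIM_{N\to\infty}\mu_N(G).
\]
The proof of (a) below shows that this sequence is bounded.

\begin{proof}[Proof of Proposition~\ref{prop:index}.]
(a) Suppose first that $G$ is a constant $b$. Then $S_G$ is a Hermitian form which is invariant under the shift of sequences. The eigenspaces of the shift have dimension $n$, and consist of the sequences $v_j=e^{ij\vartheta}v_0$, where $\vartheta$ is one of the $m$ numbers in $(-\pi,\pi)$ with $e^{im\vartheta}=i$. On such an eigenspace,
\[
S_G(v)=m|v_0|^2\cos^2(\vartheta/2)\left(\frac{\pi b}{N}+\tan(\vartheta/2)\right).
\]
By Lemma~\ref{lem:index}(a), $\frac1n\ind S_G$ is the number of these $\vartheta$ that exceed $-2\arctan(\pi b/N)$. They are spaced $2\pi/m$ apart, so $\mu_N(b)$ is within $1$ of $\frac m\pi\arctan(\pi b/N)$, which tends to $Tb$. For general $G$, note that $S_G$, and hence its index, is monotone in $G$, and compare $G$ with the constants $\inf G$ and $\sup G$.

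(b) Let $S^0_G$ be the restriction of $S_G$ to the subspace $v_0=0$, which has codimension $n$. The restriction of $S_{G*G'}$ to the subspace $v_0=v_m=0$, which has codimension $2n$, is exactly $S^0_G\oplus S^0_{G'}$. By Lemma~\ref{lem:index}, each of the two numbers $\ind S_{G*G'}$ and $\ind S_G+\ind S_{G'}$ exceeds $\ind S^0_G+\ind S^0_{G'}$ by an amount in $[0,2n]$. Hence $|\mu_N(G*G')-\mu_N(G)-\mu_N(G')|\le2$.

(c) Write $S_u=S_{G^u}$. We claim that if $N$ is large, then for every $u$ we have $\partial_uS_u>0$ at all nonzero critical points of $S_u$.

Otherwise, take counterexamples with $N\to\infty$, scaled so that $|v_j|=1$, and pass to a subsequence along which the parameter converges to some $u$. By \eqref{eqn:midpoint}, the polygonal paths with vertices $v_j$ at times $j/N$ are uniformly Lipschitz. A further subsequence therefore converges uniformly to a path $v(t)$ in the unit sphere with $v(T)=iv(0)$. Summing \eqref{eqn:midpoint} and passing to the limit gives
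\[
v(t)=v(0)-\int_0^t i\nabla K^u_s(v(s))\,ds.
\]
So $[v(t)]$ is a closed trajectory of $G^u$. Along the subsequence,
\[
\partial_uS_u=\sum_{j=0}^{m-1}\partial_uK^u_{(j)}(z_j)\longrightarrow\pi\int_0^T\partial_uG^u_t([v(t)])\,dt .
\]
The limit is positive by hypothesis, and this contradiction proves the claim.

Fix $N$ as in the claim. By compactness and homogeneity, there is a constant $\Lambda>0$ such that
\[
\partial_uS_u+\Lambda|\nabla S_u|^2>0\quad\text{on }[u_0,u_1]\times(E\setminus\{0\}).
\]
Thus $S_u(v(u))$ increases along every nonzero solution of $dv/du=\Lambda\nabla S_u(v)$. This vector field is Lipschitz and commutes with complex scalars, so its flow induces an isotopy of $\PP(E)$. The isotopy carries $\{S_{u_0}>0\}$ into $\{S_{u_1}>0\}$. Therefore $\mu_N(G^{u_0})\le\mu_N(G^{u_1})$ for all large $N$, which proves (c).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

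\end{document}
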